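\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ce}{\tilde{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\title{{\bf Effective central charges and the orbifold equivalence conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"oller and Rayhaun conjectured that Witt equivalent strongly rational
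vertex operator algebras are orbifold equivalent. We show that, without a
positivity hypothesis, this fails in every Witt class. The effective
central charge is constant on orbifold equivalence classes, while its
values on a Witt class form a full progression $a+24\mathbb{N}$. The
conjecture fails even for algebras with the same central charge and the
same modular tensor category: for $p\equiv 3\pmod 8$, $p\ge 11$, the genus
of the $(p,p+2)$ Virasoro minimal model contains an algebra whose effective
central charge is larger by $3(p-3)$. The conjecture for positive algebras
remains open.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper determines what the Witt class of a strongly rational vertex
operator algebra says about its effective central charge. We use the answer
to separate Witt equivalence from orbifold equivalence.

Two positive definite even lattices are rationally equivalent exactly when
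they have the same rank and Witt equivalent discriminant forms. M\"oller
and Rayhaun \cite{MR} proposed an analogue for vertex operator algebras,
building on H\"ohn's notion of genus \cite{Ho} and on the Witt group of
\cite{DMNO}. Call $V$ {\it strongly rational} if it is simple, of CFT type,
self-contragredient, rational and $C_2$-cofinite. Its module category
$\Rep V$ is then modular \cite{H2}. Two such algebras $V$ and $V'$ are
\begin{itemize}
\item in the same {\it (bulk) genus} if $c(V)=c(V')$ and
$\Rep V\simeq\Rep V'$ as ribbon categories;
\item {\it Witt equivalent} if $c(V)=c(V')$ and
$\Rep V\boxtimes(\Rep V')^{\rev}$ is ribbon equivalent to the Drinfeld
center of a spherical fusion category;
\item {\it orbifold equivalent} if they are joined by a finite sequence of
strongly rational algebras in which any two neighbors share a strongly
rational conformal subalgebra.
\end{itemize}
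It is proved in \cite{MR} that orbifold equivalence implies Witt
equivalence, and the converse is conjectured there. The abstract of
\cite{MR} formulates the conjecture for strongly rational algebras in
general. The numbered conjecture assumes that the algebras are
{\it positive}, meaning that all irreducible modules other than the algebra
itself have positive lowest weight. That restriction is described in the
introduction of \cite{MR} as made for simplicity. In the positive case the
conjecture is reduced in \cite{MR} to algebras in the same genus, and it is
verified for the trivial Witt class with $c\le 24$, assuming the uniqueness
of the moonshine module.

We settle the unrestricted question in the negative, both for Witt classes
and for genera. Let $h_{\min}(V)$ be the least of the lowest weights of the
irreducible $V$-modules. The {\it effective central charge} \cite{DM} is
$$\ce(V)=c(V)-24h_{\min}(V).$$
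It is an invariant of orbifold equivalence (Proposition \ref{orbinv}). Our
main results are the following.
\begin{enumerate}
\item The values of $\ce$ on any Witt class form a set $a+24\N$. Hence
every Witt class contains infinitely many orbifold equivalence classes
(Theorem \ref{witt}).
\item For $p\equiv 3\pmod 8$ and $p\ge 11$, the genus of the minimal model
$\Vir(p,p+2)$ contains an algebra $V$ with
$\ce(V)=\ce(\Vir(p,p+2))+3(p-3)$ (Theorem \ref{genus}).
\end{enumerate}
The second result shows in particular that the modular tensor category does
not determine $h_{\min}$. We know of no earlier example of this.

These results do not decide the conjecture for positive algebras, since
$\ce=c$ for all of them. They show that positivity cannot be dropped, and
that any version of the conjecture for all strongly rational algebras must
include $\ce$ among its invariants.

The restrictions on $\ce$ come from Huang's proof of the Verlinde
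conjecture \cite{H1}, which gives a column of the modular $S$-matrix
proportional to the Frobenius--Perron dimensions. The relation of this
column to modules of minimal weight was studied by Gannon \cite{G}. The
invariance of $\ce$ under conformal extension is expected from the growth
of characters (compare \cite{DM}), and we prove it for completeness. Our
examples use the gluing of vertex operator algebras along reversed
categories \cite{CKM2}; chains of such gluings appear in the work of Feigin
and Gukov \cite{FG}. The pair $\Vir(2,5)\otimes\Vir(3,5)$ occurs in the
Urod algebra of Bershtein, Feigin and Litvinov \cite{BFL} (see also
\cite{ACF}), which is not of CFT type. The main point of our construction
is to choose the gluings so that the result is of CFT type and has the
module category of one of its own building blocks.

Section 1 proves the two restrictions on $\ce$. Section 2 decomposes the
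module categories of the minimal models we need. Section 3 constructs the
extensions, and Section 4 deduces the main theorems.

\paragraph{Notations} We write $\N=\{0,1,2,\dots\}$. The twist of $\Rep V$
is $\theta=e^{2\pi iL(0)}$. The category $\cC^{\rev}$ has the inverse
braiding and twist of $\cC$, and $\cZ(\cF)$ is the Drinfeld center of
$\cF$. The lattice vertex operator algebra of $\Lambda$ is $V_\Lambda$. We
use freely that tensor products of strongly rational algebras are strongly
rational, with $\Rep(U\otimes V)\simeq\Rep U\boxtimes\Rep V$, and that $c$
and $\ce$ are additive under tensor products.

\section{The Verlinde formula and modules of minimal weight}

Let $V$ be strongly rational, with irreducible modules $W_i$, where
$W_0=V$. Let $h_i$ be the lowest weight of $W_i$, and let $W_{i'}$ be its
contragredient. By \cite{Z} and \cite{DLM}, the $h_i$ are rational and the
trace functions
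$$Z_i(v,\tau)=\operatorname{Tr}_{W_i}o(v)\,e^{2\pi i\tau(L(0)-c/24)}$$
are linearly independent. Moreover, there is a matrix $S$ with
\begin{equation}\label{modinv}
Z_i(v,-1/\tau)=\tau^{k}\sum_jS_{ij}Z_j(v,\tau)
\end{equation}
for all $v$ of weight $k$ in Zhu's square bracket grading. We write
$\ch_i(\tau)=Z_i(\mathbf{1},\tau)$.

By \cite[Section 5]{H1}, $S$ is symmetric, $(S^{-1})_{ij}=S_{ij'}$, all
$S_{0j}$ are nonzero, and $S$ diagonalizes the fusion rules. The maps
$W_i\mapsto S_{ij}/S_{0j}$ are thus exactly the characters of the fusion
ring. One of them is the Frobenius--Perron dimension, so there is a unique
index $o$ with
\begin{equation}\label{fp}
S_{io}=\FP(W_i)\,S_{0o}\quad\mbox{for all }i.
\end{equation}

\begin{lemma}\label{min}
We have $h_o=h_{\min}(V)$.
\end{lemma}

\begin{proof}
Let $m_j$ be the dimension of the lowest weight space of $W_j$ if
$h_j=h_{\min}$, and let $m_j=0$ otherwise. By (\ref{modinv}),
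$$a_j:=\lim_{t\to+\infty}e^{2\pi t(h_{\min}-c/24)}\ch_j(\sqrt{-1}/t)
=\sum_lS_{jl}m_l.$$
Characters are positive on the imaginary axis, so $a_j\ge0$. Since $S$ is
invertible and $m\ne0$, some $a_j$ is positive. By (\ref{fp}),
$$m_o=\sum_j(S^{-1})_{oj}a_j=S_{0o}\sum_j\FP(W_j)\,a_j\ne0.\qedhere$$
\end{proof}

\begin{prop}\label{orbinv}
If $U\subset V$ is a conformal inclusion of strongly rational vertex
operator algebras, then $\ce(U)=\ce(V)$. Consequently, orbifold equivalent
algebras have the same effective central charge.
\end{prop}

\begin{proof}
Every $V$-module is a $U$-module with the same grading, so
$h_{\min}(V)\ge h_{\min}(U)$.

For an irreducible $V$-module $M$, let $b_{Mi}$ be the multiplicity in $M$
of the $i$-th irreducible $U$-module. Restrict (\ref{modinv}) for $V$ to
vectors of $U$. Linear independence of the trace functions of $U$ gives
$S^Vb=bS^U$. Let $o$ be the index (\ref{fp}) for $U$. Then
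$$(bS^U)_{Mo}=S^U_{0o}\sum_ib_{Mi}\FP(W_i)\ne0.$$
So the column of $S^Vb$ indexed by $o$ is nonzero, and hence so is that of
$b$. Thus $W_o$ occurs in some $V$-module, and Lemma \ref{min} gives
$h_{\min}(V)\le h_o=h_{\min}(U)$.
\end{proof}

A {\it Lagrangian algebra} in a modular category will mean a connected
commutative separable algebra $L$ with $\theta_L=\mathrm{id}$ whose only
simple local module is $L$. The center of a spherical fusion category
contains one, namely the image of the unit under the right adjoint of the
forgetful functor \cite{M}, \cite{DMNO}. Let $s$ denote the unnormalized
categorical $S$-matrix. Lagrangian algebras are modular invariant
\cite[Theorem 3.4]{KR}: for every simple object $X$,
\begin{equation}\label{lag}
\sum_Y[L:Y]\,s_{XY}=\dim(L)\,[L:X].
\end{equation}

\begin{prop}\label{congruence}
If $V$ and $V'$ are Witt equivalent, then $\ce(V)-\ce(V')\in24\Z$.
\end{prop}

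\begin{proof}
A modular category $\cC$ has a unique simple object $o(\cC)$ such that
$s_{X,o(\cC)}=\FP(X)\dim o(\cC)$ for all simple $X$. This object is
compatible with Deligne products. It is unchanged on passing to
$\cC^{\rev}$, because dual objects have the same Frobenius--Perron
dimension. By \cite{H2}, the matrix $S$ in (\ref{modinv}) is a multiple of
$s$, up to a duality convention. So $o(\Rep V)=W_o$, and Lemma \ref{min}
shows that its twist is $e^{2\pi ih_{\min}(V)}$.

The category $\cC=\Rep V\boxtimes(\Rep V')^{\rev}$ contains a Lagrangian
algebra $L$. For $X=o(\cC)$, the left side of (\ref{lag}) is
$\dim o(\cC)\cdot\FP(L)\ne0$. Therefore $o(\cC)$ is a summand of $L$ and
has trivial twist. This twist is $e^{2\pi i(h_{\min}(V)-h_{\min}(V'))}$.
Since $c(V)=c(V')$, the result follows.
\end{proof}

\section{Module categories of Virasoro minimal models}

We recall the representation theory of the minimal models from \cite{W} and
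\cite[Chapters 8 and 10]{DMS}. For coprime $k,q\ge2$, the simple Virasoro
algebra $\Vir(k,q)=\Vir(q,k)$ is strongly rational, with
\begin{equation}\label{charges}
c=1-\frac{6(k-q)^2}{kq},\qquad \ce=1-\frac{6}{kq}.
\end{equation}
Its irreducible modules are the $L(r,s)\cong L(k-r,q-s)$ for $0<r<k$ and
$0<s<q$. Their lowest weights are
\begin{equation}\label{weights}
h_{r,s}=\frac{(r^2-1)q}{4k}+\frac{(s^2-1)k}{4q}-\frac{rs-1}{2}.
\end{equation}
The labels $r$ and $s$ fuse independently, by the rules of
$\widehat{\mathfrak{sl}}_2$ at levels $k-2$ and $q-2$. The categorical
dimensions are
\begin{equation}\label{dims}
\dim L(r,s)=(-1)^{r+s}\,
\frac{\sin(\pi rq/k)}{\sin(\pi q/k)}\,
\frac{\sin(\pi sk/q)}{\sin(\pi k/q)}.
\end{equation}

Let $k\ge3$ be odd. We say that a ribbon fusion category is {\it of type
$k$} if it has simple objects $X_1,X_3,\dots,X_{k-2}$ which fuse as the
odd-dimensional representations in the level $k-2$ fusion ring of
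$\widehat{\mathfrak{sl}}_2$. For example, the modules $X_r=L(r,1)$ with $r$
odd span a subcategory of type $k$ in $\Rep\Vir(k,q)$. When $k\ge5$,
equation (\ref{weights}) gives
\begin{equation}\label{twist3}
\theta_{X_3}=e^{4\pi iq/k}
\end{equation}
in this subcategory. The next lemma is a standard consequence of the
classification of Temperley--Lieb categories.

\begin{lemma}\label{TL}
Let $k\ge5$ be odd. Two ribbon categories of type $k$ with the same
$\theta_{X_3}$ are ribbon equivalent, by a functor preserving the labels.
\end{lemma}

\begin{proof}
Let $\cC$ be of type $k$. Form $\cC\boxtimes\mathrm{Vec}_{\Z/2}$, with the
trivial braiding on the second factor, and let $g$ be the nontrivial simple
object of that factor. Put $X_r=X_{k-r}\boxtimes g$ for even $r$. The
objects $X_1,\dots,X_{k-1}$ then obey the full level $k-2$ fusion rules. By
\cite{FK} (see also \cite{EM}), a braided fusion category with these rules
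is a Temperley--Lieb--Jones category $\mathcal{T}(A)$, with $X_2$ the
single strand. Here $A$ is the Kauffman variable and $A^4$ is a primitive
$k$-th root of unity. Thus $\cC$ is the even part of $\mathcal{T}(A)$.

Replacing $A$ by $iA$ twists $\mathcal{T}(A)$ by an abelian $3$-cocycle on
its grading group $\Z/2$, which does not affect the even part. So the
braided category $\cC$ depends only on $A^4$.

The object $X_3$ generates $\cC$ and occurs in $X_3\otimes X_3$. Hence
$\cC$ has no nontrivial grading, and its ribbon structure is unique. It is
therefore the usual one, for which $\theta_{X_3}=A^8$. As $k$ is odd, $A^8$
determines $A^4$.
\end{proof}

For odd $k\ge3$, put
$$\cE_k=\Rep\Vir(k,2),\qquad M_k=\Vir(k,k+2).$$
The category $\cE_k$ is modular and of type $k$, and $\cE_3$ is trivial. We
write $L_k(r,s)$ for the irreducible $M_k$-modules. The module
$$J_k=L_k(k-1,1)\cong L_k(1,k+1)$$
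is a simple current of order two, and
\begin{equation}\label{current}
J_k\boxtimes L_k(r,s)\cong L_k(k-r,s)\cong L_k(r,k+2-s).
\end{equation}
Let $\cP_k$ be the pointed subcategory generated by $J_k$.

\begin{prop}\label{factor}
For odd $k\ge3$ there is a ribbon equivalence
$$\Rep M_k\simeq\cE_k\boxtimes\cE_{k+2}^{\rev}\boxtimes\cP_k$$
under which $L_k(r,s)$, for $r$ and $s$ odd, corresponds to
$X_r\boxtimes X_s\boxtimes\mathbf{1}$. The category $\cP_k$ is modular, and
$$\theta_{J_k}=-i,\qquad\dim J_k=-1.$$
\end{prop}

\begin{proof}
Consider the subcategory spanned by the $L_k(r,1)$ with $r$ odd, the
subcategory spanned by the $L_k(1,s)$ with $s$ odd, and $\cP_k$. We have
$L_k(r,1)\boxtimes L_k(1,s)\cong L_k(r,s)$, and
$$h_{r,s}-h_{r,1}-h_{1,s}=-\tfrac12(r-1)(s-1).$$
This is an integer if $r$ or $s$ is odd. By the balancing equation and the
two descriptions of $J_k$, the three subcategories centralize one another.

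Since $k$ and $k+2$ are odd, every irreducible module is uniquely of the
form $J_k^{\epsilon}\boxtimes L_k(r,s)$ with $\epsilon\in\{0,1\}$ and $r,s$
odd. So $\Rep M_k$ is the Deligne product of the three subcategories, and
each of them is modular.

The first has type $k$. For $k\ge5$, equation (\ref{twist3}) gives
$\theta_{X_3}=e^{8\pi i/k}$ in it, as in $\cE_k$. The second has type $k+2$
and $\theta_{X_3}=e^{-8\pi i/(k+2)}$, as in $\cE_{k+2}^{\rev}$. Lemma
\ref{TL} identifies these two factors.

Finally, $J_k$ has lowest weight $k(k-2)/4$ by (\ref{weights}), and
$k(k-2)\equiv3\pmod4$. Equation (\ref{dims}) gives $\dim J_k=-1$.
\end{proof}

\section{Conformal extensions along chains of minimal models}

We first collect the extension theory in the form we need. It makes no
positivity assumption on the modules of the algebra being extended.

\begin{prop}\label{extension}
Let $U$ be strongly rational, and suppose that
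$\Rep U\simeq\cC\boxtimes\cD$ as ribbon categories. Let $L$ be a Lagrangian
algebra in $\cD$. Assume that every irreducible summand of $L$ other than
$U$ has positive lowest weight. Then $L$ is a strongly rational conformal
extension of $U$, with
$$\Rep L\simeq\cC,\qquad c(L)=c(U),\qquad\ce(L)=\ce(U).$$
\end{prop}

\begin{proof}
By \cite{HKL} and \cite{CKM1}, a commutative algebra with trivial twist in
$\Rep U$ is a conformal extension of $U$, and its module category is the
ribbon category of its local modules. Since $L$ is connected and separable,
it is simple as a module over itself. Hence it is a simple vertex operator
algebra.

The hypothesis on weights shows that $L$ is of CFT type. Its weight one
space is the sum of $U_{(1)}$ and of lowest weight spaces of other
summands, so $L(1)$ annihilates it. Thus $L$ is self-contragredient
\cite{Li}. A simple $\N$-graded conformal extension of a strongly rational
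algebra is rational and $C_2$-cofinite \cite{CMSY}. So $L$ is strongly
rational.

The local $L$-modules in $\cC\boxtimes\cD$ form the Deligne product of
$\cC$ with the category of local $L$-modules in $\cD$, and the latter is
trivial. The assertion about $\ce$ is Proposition \ref{orbinv}.
\end{proof}

We shall use Deligne products of Lagrangian algebras of two kinds. The
first is the canonical algebra of
$\cE_k\boxtimes\cE_k^{\rev}\simeq\cZ(\cE_k)$ (see \cite{M}), namely
\begin{equation}\label{canonical}
K_k=\bigoplus_{\rho=1,3,\dots,k-2}X_\rho\boxtimes X_\rho.
\end{equation}

The second removes four of the factors $\cP_k$. Recall that $\Rep V_{D_4}$
is pointed, with group $D_4^*/D_4\cong(\Z/2)^2$. Its three nontrivial
simple objects have lowest weight $1/2$ and dimension $1$. The subsets of
$\{1,2,3,4\}$ of even size form a group of order $8$ under symmetric
difference. Fix a homomorphism $\gamma$ from this group onto $D_4^*/D_4$
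with kernel $\{\emptyset,\{1,2,3,4\}\}$.

\begin{lemma}\label{four}
Let $k_1,\dots,k_4\ge3$ be odd, not necessarily distinct. For a subset $I$
of $\{1,2,3,4\}$, let $J_I$ be the product of the $J_{k_j}$ with $j\in I$.
Then
$$B=\bigoplus_{|I|\ \mathrm{even}}J_I\boxtimes V_{D_4+\gamma(I)}$$
is a Lagrangian algebra in
$\cP_{k_1}\boxtimes\cdots\boxtimes\cP_{k_4}\boxtimes\Rep V_{D_4}$.
\end{lemma}

\begin{proof}
The category is pointed and modular, with group of order $2^4\cdot4=64$.
The summands of $B$ form a subgroup of order $8$. By Proposition
\ref{factor}, each has dimension $(-1)^{|I|}=1$. The twist is
$(-i)^2\cdot(-1)=1$ when $|I|=2$, and $(-i)^4=1$ when $|I|=4$.

The self-braiding of an invertible object is its twist divided by its
dimension. So the subgroup is isotropic, and its order is the square root
of the order of the group. The sum of its elements is therefore a
Lagrangian algebra \cite{DMNO}.
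\end{proof}

\begin{prop}\label{X}
There is a strongly rational vertex operator algebra $X$ with
$$c(X)=0,\qquad\ce(X)=24,\qquad\Rep X\simeq\cZ(\cE_5^{\boxtimes4}).$$
\end{prop}

\begin{proof}
By (\ref{charges}), the algebra $\Vir(5,2)\otimes M_3$ has $c=-5$ and
$\ce=1$. By Proposition \ref{factor}, its module category is
$\cE_5\boxtimes\cE_5^{\rev}\boxtimes\cP_3$. Hence
$$U=(\Vir(5,2)\otimes M_3)^{\otimes4}\otimes V_{D_4}\otimes
V_{E_8}^{\otimes2}$$
has $c=0$ and $\ce=24$, and
$$\Rep U\simeq\cZ(\cE_5^{\boxtimes4})\boxtimes
\bigl(\cP_3^{\boxtimes4}\boxtimes\Rep V_{D_4}\bigr).$$
Since $J_3$ has lowest weight $3/4$, the nontrivial summands of the algebra
$B$ of Lemma \ref{four} have lowest weights $2$ and $3$. Apply Proposition
\ref{extension}.
\end{proof}

The factor $\cE_5\boxtimes\cE_5^{\rev}$ cannot be removed in the same way:
the nontrivial summand of $K_5$ would have lowest weight $-1/5+1/5=0$. To
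obtain examples within one genus, we therefore glue neighboring members of
the series $M_k$ to each other and leave the factor $\Vir(p,2)$ untouched.
The next identity controls the weights.

\begin{lemma}\label{squares}
Let $p\ge5$ be odd. Let $r_3=r_{p+2}=1$, and let $0<r_k<k$ for
$k=5,7,\dots,p$. The module
$\bigotimes_{k=3,5,\dots,p}L_k(r_k,r_{k+2})$ has lowest weight
$$\frac14\sum_{k=3,5,\dots,p}(r_{k+2}-r_k)^2.$$
\end{lemma}

\begin{proof}
Add the weights (\ref{weights}). For $5\le k\le p$, the term $r_k^2-1$
occurs in the factor indexed by $k$ with coefficient $(k+2)/4k$. It occurs
in the factor indexed by $k-2$ with coefficient $(k-2)/4k$. The total is
therefore
$$\frac12\sum_{k=5,7,\dots,p}(r_k^2-1)
-\frac12\sum_{k=3,5,\dots,p}(r_kr_{k+2}-1).$$
Since $r_3=r_{p+2}=1$, this equals the stated sum.
\end{proof}

\begin{prop}\label{chain}
Let $p\ge11$ with $p\equiv3\pmod8$. There is a strongly rational vertex
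operator algebra $V^{(p)}$ with
$$\Rep V^{(p)}\simeq\Rep M_p,\qquad c(V^{(p)})=c(M_p),\qquad
\ce(V^{(p)})=\ce(M_p)+3(p-3).$$
\end{prop}

\begin{proof}
Put $n=(p-3)/2$, a multiple of $4$, and let
$$U=\Vir(p,2)\otimes M_3\otimes M_5\otimes\cdots\otimes M_p\otimes
V_{D_4}^{\otimes n/4}\otimes V_{E_8}^{\otimes n/2}.$$

We first compute the central charges. By (\ref{charges}),
$$c(M_k)=1-12\Bigl(\frac1k-\frac1{k+2}\Bigr),\qquad
\ce(M_k)=1-3\Bigl(\frac1k-\frac1{k+2}\Bigr).$$
The $n$ factors $M_3,\dots,M_{p-2}$ thus contribute $n-4+12/p$ to $c$ and
$n-1+3/p$ to $\ce$. The factor $\Vir(p,2)$ contributes $13-3p-12/p$ and
$1-3/p$, respectively. The lattice factors contribute $5n$ to both. As
$3p-9=6n$, we obtain
\begin{equation}\label{totals}
c(U)=c(M_p),\qquad\ce(U)=\ce(M_p)+6n.
\end{equation}

Next we decompose $\Rep U$ by Proposition \ref{factor}. Let
$$\cC=\cE_p\boxtimes\cE_{p+2}^{\rev}\boxtimes\cP_p,$$
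where the first factor is $\Rep\Vir(p,2)$ and the other two come from
$M_p$. Then $\cC\simeq\Rep M_p$. The remaining factors form
$$\cD=\mathop{\boxtimes}_{k=5,7,\dots,p}(\cE_k\boxtimes\cE_k^{\rev})
\ \boxtimes\ \cP_3\boxtimes\cP_5\boxtimes\cdots\boxtimes\cP_{p-2}
\ \boxtimes\ (\Rep V_{D_4})^{\boxtimes n/4}.$$
Here $\cE_k$ comes from $M_k$ and $\cE_k^{\rev}$ comes from $M_{k-2}$.

Partition $\{3,5,\dots,p-2\}$ into $n/4$ sets of size four, and assign one
copy of $V_{D_4}$ to each. Let $L$ be the product of the algebras
$K_5,K_7,\dots,K_p$ of (\ref{canonical}) and of the $n/4$ algebras given by
Lemma \ref{four}. It is a Lagrangian algebra in $\cD$.

It remains to check the weights of $L$. A summand is determined by odd
integers $0<\rho_k<k$, for $k=5,7,\dots,p$, and by a subset $I$ of
$\{3,5,\dots,p-2\}$ which meets each set of the partition in an even number
of elements. Put $\rho_3=\rho_{p+2}=1$. The summand is the tensor product
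of the vacuum module of $\Vir(p,2)$, a module for the lattice factors, and
\begin{equation}\label{summand}
\bigotimes_{k=3,5,\dots,p}
\bigl(J_k^{\delta_k}\boxtimes L_k(\rho_k,\rho_{k+2})\bigr),
\end{equation}
where $\delta_k=1$ for $k\in I$ and $\delta_k=0$ otherwise.

For $k=3,5,\dots,p+2$, let $\epsilon_k\in\{0,1\}$ be the parity of the
number of elements of $I$ smaller than $k$. Set $r_k=\rho_k$ if
$\epsilon_k=0$, and $r_k=k-\rho_k$ if $\epsilon_k=1$. Since $|I|$ is even,
$r_3=r_{p+2}=1$. Since $\epsilon_k+\epsilon_{k+2}\equiv\delta_k\pmod 2$,
equation (\ref{current}) identifies (\ref{summand}) with
$\bigotimes_kL_k(r_k,r_{k+2})$.

By Lemma \ref{squares}, the lowest weight of this module is positive unless
all $r_k$ equal $1$. In that case all $\epsilon_k$ vanish, because
$k-\rho_k$ is even. Then $I$ is empty and all $\rho_k$ equal $1$, so the
summand is $U$. Modules for the lattice factors have nonnegative weights.
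Hence every summand of $L$ other than $U$ has positive lowest weight.

Proposition \ref{extension} and (\ref{totals}) show that $V^{(p)}=L$ has
the required properties.
\end{proof}

\section{The main theorems}

We now combine the restrictions of Section 1 with the examples of
Section 3.

\begin{thm}\label{witt}
Let $V$ be any strongly rational vertex operator algebra. There is a
rational number $a\ge c(V)$ such that
$$\{\ce(V')\;|\;V'\mbox{ is strongly rational and Witt equivalent to }V\}
=a+24\N.$$
In particular, the Witt class of $V$ contains infinitely many orbifold
equivalence classes.
\end{thm}

\begin{proof}
Since $h_{\min}\le0$, the set on the left is bounded below by $c(V)$. By
Proposition \ref{congruence}, it lies in a single coset of $24\Z$. So it
has a least element $a=\ce(V_0)$ and is contained in $a+24\N$.

Let $X$ be as in Proposition \ref{X}, and let $j\in\N$. The algebra
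$V_0\otimes X^{\otimes j}$ has central charge $c(V)$. Its module category
is the Deligne product of $\Rep V_0$ and a Drinfeld center. It is therefore
Witt equivalent to $V$, and its effective central charge is $a+24j$. By
Proposition \ref{orbinv}, different values of $j$ give different orbifold
equivalence classes.
\end{proof}

\begin{thm}\label{genus}
For every $p\ge11$ with $p\equiv3\pmod8$, the minimal model $\Vir(p,p+2)$
and the algebra $V^{(p)}$ belong to the same genus and are not orbifold
equivalent. Their effective central charges differ by $3(p-3)$, and
$$h_{\min}(V^{(p)})=h_{\min}(\Vir(p,p+2))-\frac{p-3}{8}.$$
\end{thm}

\begin{proof}
This follows from Propositions \ref{chain} and \ref{orbinv} and the
definition of $\ce$.
\end{proof}

For example, $\Vir(11,13)$ and $V^{(11)}$ both have central charge
$119/143$, and they have the same modular tensor category of rank $60$.
Their effective central charges are $137/143$ and $24+137/143$.

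\begin{cor}
The number of orbifold equivalence classes meeting a single genus is
unbounded. The difference between two effective central charges in a single
genus is unbounded as well, even among genera with $0<c<1$.
\end{cor}

\begin{proof}
For $0\le j\le m$, the algebras
$(V^{(11)})^{\otimes j}\otimes M_{11}^{\otimes(m-j)}$ lie in one genus and
have $m+1$ distinct effective central charges. The first assertion now
follows from Proposition \ref{orbinv}. The second follows from Theorem
\ref{genus}, since $c(M_p)=1-24/(p(p+2))$.
\end{proof}

\end{document}
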